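\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{exs}{\begin{trivlist}\item[]{\bf Examples:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{{\rm P}}
\newcommand{\tA}{\mathbf{A}}
\newcommand{\tD}{\mathbf{D}}
\newcommand{\tE}{\mathbf{E}}

\begin{document}
\title{A closed formula for the central sphere\\ of an ALE space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Kronheimer \cite{Kr1},\cite{Kr2} constructed and classified the asymptotically locally Euclidean (ALE) hyperk\"ahler 4-manifolds, which form one family for each finite subgroup $\Gamma\subset SU(2)$. To extract a metric from his quotient construction one has to solve a large system of quadratic equations. For cyclic groups the ansatz of Gibbons and Hawking \cite{GH} avoids this, and for binary dihedral groups twistor methods give local expressions \cite{CH}. We know of nothing comparable for $\tE_6,\tE_7,\tE_8$.

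Hitchin \cite{H1} singled out a more accessible problem. When the metric has a circle action, the rational curve at the trivalent vertex of the Dynkin diagram is fixed pointwise. The metric on this {\it central sphere} determines the whole ALE metric \cite{F},\cite{Ka}. He realized the sphere as a real component of an affine surface, with the conformal structure given by a pencil of rational curves. For $\tA_k$ and $\tD_k$ he wrote down a function defining the pencil. For $\tE_k$ the function is characterized, for a suitable choice of parameter, by its polar divisor on a blow-up of the plane \cite[Theorems 3 and 4]{H1}. A formula for the metric would also need the real structure as a map on this surface, and the sequel \cite[Section 6]{H2} gives only its action on cohomology. The later work of Honda \cite{Ho1},\cite{Ho2} is concerned with type $\tA$.

In this paper we compute the metric on the central sphere, by a single formula valid for all types $\tD_k,\tE_k$ and all values of the parameter. Let $2\ell$ be the Coxeter number. There is a holomorphic coordinate $w$ on the sphere in which a K\"ahler potential is a critical value of
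$$\sum_{n=1}^{\ell}c_n\log|v_n-v_{n-1}|-\sum_{n=1}^{\ell}\sum_{j=1}^3m_{j,n}\log|v_n-b_j|$$
on chains of points $w=v_0,v_1,\dots,v_\ell=\bar w$. The $b_j$ are three fixed points, and the constants $c_n,m_{j,n}$ are the periods of the K\"ahler form along four orbits of a Coxeter element. The critical point equations are a recurrence which gives each $v_n$ rationally in terms of $v_0,v_1$. The real structure consists of $\ell$ steps of the recurrence followed by conjugation, and the conformal factor is a product divided by a tridiagonal determinant. This is Theorem \ref{main}.

The formula is rational in $v_0,v_1$, and one may ask for an expression in $w,\bar w$ alone. Theorem \ref{galois} shows that, for every value of the parameter, the conformal factor is an algebraic function of $w,\bar w$ of degree exactly $|\Gamma|/2$, and that it can be written in radicals only for $\tD_4$. Finally, Theorem \ref{curv} gives the sharp bound $K\ge 2/(c_1+\dots+c_\ell)>0$ for the Gaussian curvature. So every central sphere is isometric to a convex surface in Euclidean 3-space.

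The method is to start from Hitchin's pencil and produce new ones by repeatedly blowing down to a quadric and exchanging its two rulings. The compactification, the first pencil and the calculation of periods by residues are all taken from \cite{H1}. Birational actions of Weyl groups on such surfaces are classical. They underlie \cite{L} and the theory of discrete Painlev\'e equations \cite{S},\cite{Bo}, where recurrences resembling ours are familiar. What we add is that half a period of one such recurrence is the real structure of the ALE space, so that its generating function is the K\"ahler potential.

\section{The compactified twistor fibre}\label{setup}
Let $M$ be an ALE space of type $\tD_k$ ($k\ge4$) or $\tE_k$, with complex structures $I,J,K$ and K\"ahler forms $\omega_1,\omega_2,\omega_3$ such that $[\omega_2]=[\omega_3]=0$. Then $(M,I)$ is the minimal resolution of $\C^2/\Gamma$, and there is an isometric circle action which preserves $\omega_1$ and multiplies $\omega_2+i\omega_3$ by $e^{i\theta}$. Its only fixed surface is the central sphere $S_0$. The other exceptional curves form three arms $S_{j,1},\dots,S_{j,p_j-1}$ ($j=1,2,3$), numbered outwards from $S_0$. With $N=|\Gamma|/2$ the numerical data are
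$$\begin{array}{c|cccc}
 &\tD_k&\tE_6&\tE_7&\tE_8\\ \hline
(p_1,p_2,p_3)&(2,2,k-2)&(2,3,3)&(2,3,4)&(2,3,5)\\
\ell&k-1&6&9&15\\
N&2k-4&12&24&60
\end{array}$$
and in each case $\sum_j1/p_j=1+2/N$.

The classes $\alpha_0,\alpha_{j,i}$ of the spheres are the simple roots in $H_2(M,\Z)$. The parameter of the metric is the linear form
$$a(\alpha)=\frac1{2\pi}\int_\alpha\omega_1,$$
which may take any positive values on the simple roots. We write $\varpi$ for the fundamental weight of the central vertex, so $\varpi\cdot\alpha_0=-1$ and $\varpi\cdot\alpha_{j,i}=0$. The longest element of the Weyl group is $-\sigma$, where $\sigma$ is a symmetry of the diagram. It exchanges the two equal arms for $\tE_6$ and for $\tD_k$ with $k$ odd, and is otherwise trivial. We fix distinct numbers
$$b_1,b_2,b_3\in\C\qquad\text{with}\qquad \bar b_j=b_{\sigma(j)}.$$

Let $Z_+\to\C$ be the twistor space with the fibre over $u=\infty$ removed. Its fibres include $Z_0=(M,I)$ and $Z_1=(M,J)$. We use the following facts from \cite[Sections 4 and 7]{H1} and \cite[Sections 3 and 6]{H2}, which rest on \cite{Kr2},\cite{P}.
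\begin{itemize}
\item There is a $\C^*$-equivariant fibrewise compactification $\bar Z_+\to\C$, a smooth family of projective rational surfaces, in which $\bar Z_0$ is the minimal resolution of $\PP^2/\Gamma$. The boundary of each fibre consists of smooth rational curves $C,B_1,B_2,B_3$ with $C^2=-1$ and $B_j^2=-p_j$. The $B_j$ are disjoint and each meets $C$ once, transversally.
\item The surface $Z_1$ is affine. Its holomorphic 2-form $\Omega=\omega_1-i\omega_3$ is meromorphic on $X=\bar Z_1$, with divisor $K_X=-2C-B_1-B_2-B_3$.
\item The element $-1$ of the circle is an antiholomorphic involution $\tau$ of $Z_1$, and it extends to $X$.
\end{itemize}
The periods of $\Omega$ are $2\pi a$, and $\Omega$ restricts to the area form on $S_0$. By the exact sequence of the pair $(X,Z_1)$, the lattice $H_2(M,\Z)$ is the orthogonal complement of the boundary curves in $H_2(X,\Z)$.

Suppose that each of two curves $A,A'\subset X$ meets the boundary just once, transversally, at a point of $B_j\setminus C$. The period of $\Omega$ on $A-A'$ is $2\pi i$ times the integral of the Poincar\'e residue along a path in $B_j$ joining the two points \cite[Section 8.2]{H1}. The only pole of this residue is a double one at $B_j\cap C$. Hence if $t$ is an affine coordinate on $B_j\setminus C$, and $t(A)$ is its value at $A\cap B_j$, then
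\begin{equation}
a(A-A')=\nu\,\bigl(t(A)-t(A')\bigr)\label{period}
\end{equation}
for a constant $\nu$ which depends only on $t$.

\section{Rulings}
Identify $C$ with $\PP^1$ so that $B_j\cap C$ is the point $b_j$. By a {\it ruling} we shall mean a morphism $v:X\to\PP^1$ whose general fibre is a smooth rational curve, which is the identity on $C$, and which is constant on each $B_j$. A ruling is determined by the class $D$ of its fibre. The first example is the pencil of \cite[Theorem 3]{H1}. We recall the argument, which applies equally to $\tD_k$.

\begin{prp}[Hitchin]\label{first}
There is a ruling $v_0$ whose class satisfies $D_0\cdot\alpha_0=1$ and $D_0\cdot\alpha_{j,i}=0$. Its restriction $w$ to $S_0$ is a biholomorphism $(S_0,I)\to\PP^1$.
\end{prp}
\begin{prf}
The closures of the general $\C^*$-orbits in $\bar Z_0$ are the fibres of a map to $\PP^1/\Gamma$. The curves $S_0$ and $C$ are sections, and the $S_{j,i}$ and $B_j$ lie in fibres. The line bundle of a fibre extends over the family because the surfaces are rational. It has $h^0=2$ and $h^1=h^2=0$, so it defines a pencil without base points on each nearby surface, and hence on every $\bar Z_u$ by the $\C^*$-action. Projection along these pencils to $C$, identified with $\PP^1$ by its three marked points, is a $\C^*$-invariant holomorphic map $\bar Z_+\to\PP^1$. The twistor line of a point of $S_0$ is an orbit closure, so the map takes the same value on it at $u=0$ and $u=1$.
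\end{prf}

\begin{prp}\label{fibres}
The reducible fibres of a ruling are those over $b_1,b_2,b_3$. The fibre over $b_j$ is the sum, with multiplicities one, of $B_j$ and $p_j$ disjoint $(-1)$-curves. Each of these meets the boundary just once, transversally, on $B_j\setminus C$.
\end{prp}
\begin{prf}
Let $A$ be a component of a reducible fibre, not one of the $B_j$. Then $A^2<0$. Also $K_X\cdot A<0$, since the affine surface $Z_1$ contains no complete curve. So $A$ is a $(-1)$-curve and $(2C+\sum B_j)\cdot A=1$. Thus $A$ misses $C$ and meets exactly one $B_j$, which must lie in the same fibre. Two such curves are disjoint because the intersection form is negative definite on a proper part of a fibre. The equations $D\cdot C=1$ and $D\cdot A=0$ give the multiplicities, and $D\cdot B_j=0$ gives the number of curves.
\end{prf}

From one ruling we can now construct another.

\begin{prp}\label{step}
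Let $v$ be a ruling of class $D$, and choose a $(-1)$-curve $A_j$ in the fibre over each $b_j$. There is a ruling $v'$, of class $D'$, such that $(v,v'):X\to\PP^1\times\PP^1$ is the contraction of the remaining $(-1)$-curves in these fibres, followed by that of the $B_j$. The fibre of $v'$ over $b_j$ is obtained from that of $v$ by replacing $A_j$ by a curve $A_j'$, and
\begin{equation}
D'=C+2D-\sum_jA_j,\qquad A_j'=A_j+D'-D,\label{classes}
\end{equation}
\begin{equation}
\Omega=i\,a(D'-D)\,\frac{dv\wedge dv'}{(v-v')^2}.\label{form}
\end{equation}
\end{prp}
\begin{prf}
After the $p_j-1$ remaining curves are contracted, $B_j$ is a $(-1)$-curve. Contracting it too, for each $j$, gives a $\PP^1$-bundle over $\PP^1$ in which $C$ is a section with $C^2=2$. The complement of $C$ is isomorphic to an open subset of $Z_1$ and so contains no complete curve. This excludes the Hirzebruch surface $\mathbf F_2$. So the bundle is $\PP^1\times\PP^1$, and we can choose the second projection $v'$ to make $C$ the diagonal. The curves $A_j$ and $A'_j$ are the proper transforms of the lines $v=b_j$ and $v'=b_j$.

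The total exceptional divisor over $(b_j,b_j)$ has class $D-A_j=D'-A_j'$. Therefore $C=D+D'-\sum_j(D-A_j)$, which gives (\ref{classes}).

On the quadric $\Omega$ has divisor $-2C$, so it is a constant multiple of $i\,dv\wedge dv'/(v-v')^2$. The sphere $v'=-1/\bar v$, oriented by $v$, lies in $Z_1$ and has class $D'-D$. On it this form is $i\,dv\wedge d\bar v/(1+|v|^2)^2$, whose integral is $2\pi$. This determines the constant.
\end{prf}

\section{The Coxeter element}
\subsection{A sequence of rulings}
The differences of $(-1)$-curves lying in a common fibre of $v_0$ are roots orthogonal to $D_0$. They form a system of type $\tA_{p_1-1}+\tA_{p_2-1}+\tA_{p_3-1}$. By Proposition \ref{first}, the set of all roots orthogonal to $D_0$ is the system of the three arms. This has the same type, so the two systems coincide. We may suppose the $B_j$ numbered so that the fibre over $b_j$ gives the $j$th arm. Its $(-1)$-curves then have a unique ordering $A_{j,1},\dots,A_{j,p_j}$ for which
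$$\alpha_{j,i}=A_{j,i}-A_{j,i+1}.$$
Since $\alpha_0\cdot\alpha_{j,i}=\delta_{i1}$ and $\sum_i\alpha_0\cdot A_{j,i}=\alpha_0\cdot D_0=1$, we have
\begin{equation}
\alpha_0\cdot A_{j,i}=\delta_{i1}\qquad(1\le i\le p_j).\label{meet}
\end{equation}

Define rulings $v_n$ of class $D_n$ inductively, with fibres
$$B_j+A_{j,n+1}+\dots+A_{j,n+p_j}$$
over $b_j$. To pass from $v_n$ to $v_{n+1}$, apply Proposition \ref{step} with $A_j=A_{j,n+1}$, and call the new curve $A_{j,n+1+p_j}$.

The Weyl group acts on $H_2(X,\Z)$ by the reflections $x\mapsto x+(x\cdot\alpha)\alpha$, fixing the boundary classes. Let $s_0,s_{j,i}$ be the simple reflections and consider the Coxeter element
\begin{equation}
\kappa=s_0\prod_{j=1}^3\,(s_{j,1}s_{j,2}\cdots s_{j,p_j-1}).\label{cox}
\end{equation}

\begin{prp}\label{shift}
For all $n$ we have $\kappa D_n=D_{n+1}$ and $\kappa A_{j,n}=A_{j,n+1}$.
\end{prp}
\begin{prf}
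The class $D_1-D_0$ is orthogonal to the boundary, and has intersection $\delta_{i1}$ with $A_{j,i}$ for $i\le p_j$. These curves and the boundary span $H_2(X,\Z)$, so $D_1-D_0=\alpha_0$ by (\ref{meet}). The product $s_{j,1}\cdots s_{j,p_j-1}$ fixes $D_0$ and permutes $A_{j,1}\mapsto A_{j,2}\mapsto\dots\mapsto A_{j,p_j}\mapsto A_{j,1}$. The reflection $s_0$ fixes $A_{j,2},\dots,A_{j,p_j}$. It takes $D_0$ to $D_1$, and $A_{j,1}$ to $A_{j,1}+\alpha_0=A_{j,p_j+1}$. This proves the statement for $D_0$ and the components of its fibres. The rest follows by induction, since the relations (\ref{classes}) are linear and $\kappa C=C$.
\end{prf}

For $n\ge1$ we define the real constants
\begin{equation}
c_n=a(\kappa^{n-1}\alpha_0),\qquad m_{j,n}=a\bigl(\kappa^{n-1}(\alpha_0+\alpha_{j,1})\bigr).\label{constants}
\end{equation}
They are values of $a$ on roots, so none is zero. By Proposition \ref{shift},
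\begin{equation}
c_n=a(D_n-D_{n-1})=a(A_{j,n+p_j}-A_{j,n}),\qquad m_{j,n}=a(A_{j,n+p_j}-A_{j,n+1}).\label{geom}
\end{equation}

\subsection{The real structure}
On the root lattice we have
\begin{equation}
\kappa^\ell=-\sigma.\label{half}
\end{equation}
When $\sigma$ is trivial, this holds because all the exponents are odd \cite{Bou}. Otherwise $\kappa$ commutes with $\sigma$, and acts on the fixed subspace of $\sigma$ as a Coxeter element of the folded system, of type $\mathbf F_4$ or $\mathbf B_{k-1}$. That system has Coxeter number $2\ell$ and odd exponents, so $\kappa^\ell=-1$ on the subspace. The subspace meets the open positive chamber, and therefore $\kappa^\ell$ is the longest element.

\begin{prp}\label{real}
For all $n\ge0$ we have $v_{n+\ell}=\overline{v_n\circ\tau}$. In particular $v_{n+2\ell}=v_n$.
\end{prp}
\begin{prf}
Write $\bar x=-\tau_*x$. This is an isometry of $H_2(X,\Z)$ which takes the class of a curve to the class of its image under $\tau$. It fixes $C$ and permutes the $B_j$. On $H_2(M,\Z)$ it is $-1$, because $\tau$ belongs to a circle action on $M$.

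The linear form $\alpha\mapsto D_0\cdot\alpha$ on the root lattice is $\sigma$-invariant. The same is true for $D_n$, as $\sigma$ commutes with $\kappa$. So (\ref{half}) gives
$$D_{n+\ell}\cdot\alpha=D_n\cdot\kappa^{-\ell}\alpha=-D_n\cdot\alpha=\bar D_n\cdot\alpha.$$
Both $D_{n+\ell}$ and $\bar D_n$ have intersection $1$ with $C$ and $0$ with each $B_j$. Hence they are equal, and $\tau$ takes the fibres of $v_n$ to the fibres of $v_{n+\ell}$.

It remains to show that $\tau$ acts on $C$ by complex conjugation. The differences of $(-1)$-curves in the fibre of $v_0$ through $B_j$ span the $j$th arm, and so do their images under $\tau$. In the fibre of $v_\ell$ through $B_{j'}$ the differences span arm $\sigma(j')$, by Proposition \ref{shift} and (\ref{half}). Therefore $\tau(B_j)=B_{\sigma(j)}$. So the antiholomorphic map $\tau|_C$ agrees with conjugation at the three points $b_j$, and hence everywhere.
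\end{prf}

Comparing intersection numbers with the roots and the boundary curves also gives
\begin{equation}
D_\ell-D_0=2\varpi,\qquad D_\ell+D_0=N\Bigl(C+\sum_j\frac{B_j}{p_j}\Bigr).\label{sumdiff}
\end{equation}
The second class is the one called $Q$ in \cite{H2}. From the first we obtain
\begin{equation}
c_1+\dots+c_\ell=2a(\varpi)>0.\label{total}
\end{equation}

\subsection{The recurrence}
\begin{prp}\label{recprop}
For all $n\ge1$,
\begin{equation}
\frac{c_n}{v_n-v_{n-1}}+\frac{c_{n+1}}{v_n-v_{n+1}}=\sum_{j=1}^3\frac{m_{j,n}}{v_n-b_j}.\label{rec}
\end{equation}
\end{prp}
\begin{prf}
Call the left hand side $H$. Equation (\ref{form}) gives two expressions
$$\Omega=ic_n\frac{dv_{n-1}\wedge dv_n}{(v_n-v_{n-1})^2}=ic_{n+1}\frac{dv_n\wedge dv_{n+1}}{(v_n-v_{n+1})^2},$$
and their equality says that $dv_n\wedge dH=0$. So $H$ is a rational function of $v_n$. Evaluating at a general point of each irreducible fibre of $v_n$, we see that $H$ has no poles outside the $b_j$ and vanishes at infinity.

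The functions $v_n-b_j$ and $v_n-v_{n\pm1}$ vanish to first order along $B_j$. So the pole at $b_j$ is at most simple, and its residue is the constant value on $B_j$ of $t+t'$, where
$$t=c_n\frac{v_n-b_j}{v_n-v_{n-1}},\qquad t'=c_{n+1}\frac{v_n-b_j}{v_n-v_{n+1}}.$$
For the quadric with coordinates $(v_n,v_{n+1})$, the curve $A_{j,n+1}$ is the proper transform of $v_n=b_j$. Thus $t'(A_{j,n+1})=0$, and the residue is $t(A_{j,n+1})$.

For the quadric with coordinates $(v_{n-1},v_n)$, the curve $B_j$ parametrizes the directions at $(b_j,b_j)$, and $t$ is an affine coordinate on $B_j\setminus C$. The proper transforms of $v_n=b_j$ and $v_{n-1}=b_j$ are $A_{j,n+p_j}$ and $A_{j,n}$, so $t(A_{j,n+p_j})=0$ and $t(A_{j,n})=c_n$. By (\ref{geom}) the constant $\nu$ in (\ref{period}) is $-1$. Hence $t(A_{j,n+1})=a(A_{j,n+p_j}-A_{j,n+1})=m_{j,n}$.
\end{prf}

\section{The metric}
We can now state the result without reference to $X$. Let $U$ be the complement of the diagonal in $\PP^1\times\PP^1$, with coordinates $(v_0,v_1)$. Define constants by (\ref{cox}) and (\ref{constants}), and rational functions $v_2,v_3,\dots$ on $U$ by solving (\ref{rec}) for $v_{n+1}$. Put
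$$e_n=\frac{c_n}{(v_n-v_{n-1})^2},\qquad d_n=e_n+e_{n+1}-\sum_{j=1}^3\frac{m_{j,n}}{(v_n-b_j)^2},$$
and let $\Delta_n$ be the tridiagonal determinants given by
$$\Delta_{-1}=0,\qquad\Delta_0=1,\qquad\Delta_n=d_n\Delta_{n-1}-e_n^2\Delta_{n-2}.$$

\begin{thm}\label{main}
Let $M$ be the circle-invariant ALE space of type $\tD_k$, $\tE_6$, $\tE_7$ or $\tE_8$ with arbitrary parameter $a$ in the positive chamber. Then:
\begin{itemize}
\item Each $v_n$ is a morphism $U\to\PP^1$. The subset of $U$ defined by
\begin{equation}
v_\ell=\bar v_0,\qquad v_{\ell+1}=\bar v_1\label{reality}
\end{equation}
has exactly one compact component. This is the central sphere $S_0$, and $w=v_0$ maps it conformally onto $\PP^1$.
\item On $S_0$ we have $\omega_1=i\partial\bar\partial\Phi$, where
$$\Phi=\sum_{n=1}^{\ell}c_n\log|v_n-v_{n-1}|-\sum_{n=1}^{\ell}\sum_{j=1}^3m_{j,n}\log|v_n-b_j|.$$
\item The induced metric is
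$$g=2\rho\,|dw|^2,\qquad\rho=\frac{e_1e_2\cdots e_\ell}{\Delta_{\ell-1}}.$$
\end{itemize}
The expressions for $\Phi$ and $\rho$ are defined on a dense open subset of $S_0$ and extend smoothly to $w\ne\infty$.
\end{thm}
\begin{prf}
By Proposition \ref{step}, the rulings $v_0,v_1$ identify $U$ with the complement in $Z_1$ of the curves $A_{j,i}$, $2\le i\le p_j$. By Proposition \ref{recprop} the functions $v_n$ are the restrictions of our rulings, so they are morphisms. By Proposition \ref{real}, the equations (\ref{reality}) say that $(v_0,v_1)$ has the same value at $x$ and $\tau(x)$. Since $(v_0,v_1)$ is one-to-one over $U$, they define the fixed points of $\tau$ in $U$.

By Proposition \ref{first} the sphere $S_0$ meets the fibre $v_0=b_j$ in a single point. This lies on $A_{j,1}$ by (\ref{meet}), and therefore on none of $A_{j,2},\dots,A_{j,p_j}$. So $S_0\subset U$. Conversely, the fixed set of $\tau$ in $M$ is a smooth surface, and it is $I$-holomorphic. A compact component of its intersection with $U$ is thus one of the exceptional spheres. It cannot be $S_{j,i}$, because $\alpha_{j,i}\cdot A_{j,i+1}=1$. This proves the first part. Since $S_0$ is totally real in $X$, its intersection with any complex curve is nowhere dense.

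Regard $\Phi$ as a function on $X$. Then $d\Phi$ is the real part of
$$\theta=\sum_{n=1}^\ell c_n\frac{dv_n-dv_{n-1}}{v_n-v_{n-1}}-\sum_{n=1}^\ell\sum_jm_{j,n}\frac{dv_n}{v_n-b_j}.$$
By (\ref{rec}) the coefficients of $dv_1,\dots,dv_{\ell-1}$ vanish, and that of $dv_\ell$ is $-c_{\ell+1}/(v_\ell-v_{\ell+1})$. By (\ref{half}) we have $c_{\ell+1}=-c_1$. Hence
$$\theta=\frac{c_1\,dv_0}{v_0-v_1}+\frac{c_1\,dv_\ell}{v_\ell-v_{\ell+1}}.$$
This is regular near each point of $S_0$ with $w\neq\infty$, so $\Phi$ extends smoothly there. Put $\xi=c_1/(v_0-v_1)$. On $S_0$ the equations (\ref{reality}) give $d\Phi=\xi\,dw+\bar\xi\,d\bar w$. On the other hand (\ref{form}) says that $\Omega=i\,dv_0\wedge d\xi$. Restricting to $S_0$,
$$\omega_1=i\,\frac{\partial\xi}{\partial\bar w}\,dw\wedge d\bar w=i\partial\bar\partial\Phi.$$

Finally use $(v_0,\xi)$ as coordinates on $X$, and let $J_n=\partial v_n/\partial\xi$. Then $J_0=0$ and $J_1=1/e_1$. Differentiating (\ref{rec}) gives
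$$e_nJ_{n-1}+e_{n+1}J_{n+1}=d_nJ_n,$$
so that $J_n=\Delta_{n-1}/(e_1\cdots e_n)$ by induction. Since $dv_0\wedge dv_\ell=J_\ell\,dv_0\wedge d\xi$, we obtain
\begin{equation}
\Omega=i\rho\,dv_0\wedge dv_\ell.\label{rho}
\end{equation}
On $S_0$ this reads $\omega_1=i\rho\,dw\wedge d\bar w$, which gives the metric.
\end{prf}

\begin{rmk}
The function of \cite[Theorem 4]{H1} has as its polar divisor the fibre containing $B_3$, so it is $1/(v_0-b_3)$ up to an affine transformation. The constants in Theorem \ref{main} can be found by additions alone. Put $\lambda_{j,n}=a(A_{j,n}-A_{j,1})$. We start from $c_1=a(\alpha_0)$, $\lambda_{j,1}=0$ and $\lambda_{j,i+1}=\lambda_{j,i}-a(\alpha_{j,i})$ for $i<p_j$. Then (\ref{geom}) and the behaviour of (\ref{rec}) at $v_n=\infty$ give
$$\lambda_{j,n+p_j}=\lambda_{j,n}+c_n,\qquad m_{j,n}=\lambda_{j,n+p_j}-\lambda_{j,n+1},\qquad c_{n+1}=\sum_jm_{j,n}-c_n.$$
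\end{rmk}

\begin{exs}

\noindent 1. For $\tD_4$ write $a_0=a(\alpha_0)$, $a_j=a(\alpha_{j,1})$ and $s=a_1+a_2+a_3$. Then
$$(c_1,c_2,c_3)=(a_0,\,2a_0+s,\,a_0+s),\qquad(m_{j,1},m_{j,2},m_{j,3})=(a_0+a_j,\,a_0+s-a_j,\,a_j).$$

\noindent 2. For $\tE_6$ take $(b_1,b_2,b_3)=(0,i,-i)$. Let $a$ have the value $a_0$ at the centre, $x$ on the short arm, and $y,z$ and $y',z'$ on the long arms. With $Y=y+y'$ and $Z=z+z'$ we find
$$\begin{array}{c|l|l|l}
n&c_n&m_{1,n}&m_{2,n}\\ \hline
1&a_0&a_0+x&a_0+y\\
2&2a_0+x+Y&a_0+Y&2a_0+x+Y+z\\
3&3a_0+x+2Y+Z&2a_0+x+Y+Z&2a_0+x+Y+y'+z'\\
4&3a_0+2x+2Y+Z&a_0+x+Y&2a_0+x+Y+Z+y\\
5&2a_0+x+2Y+Z&a_0+Y+Z&a_0+x+Y+z\\
6&a_0+x+Y+Z&x&y'+z'
\end{array}$$
and $m_{3,n}$ is obtained from $m_{2,n}$ by exchanging $(y,z)$ with $(y',z')$.

\noindent 3. As a check, apply the same recipe to $\tA_3$, with periods $a_1,a_0,a_2$ and only two arms. Take $(b_1,b_2)=(0,\infty)$, with the conjugation $v\mapsto1/\bar v$. The single equation is
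$$\frac{a_0}{v_1-w}+\frac{a_0+a_1+a_2}{v_1-1/\bar w}=\frac{a_0+a_1}{v_1}.$$
In terms of $x=w\xi$ it becomes $|w|^2=x(x+a_1)/\bigl((a_0-x)(a_0+a_2-x)\bigr)$. This is the middle sphere of the Gibbons--Hawking metric with centres $-a_1,0,a_0,a_0+a_2$, as in \cite[Section 5.1]{H1}.
\end{exs}

\section{The degree}
Eliminating $v_1$ makes $\rho$ an algebraic function of $w$ and $\bar w$. To study it we use the map
$$\Psi=(v_0,v_\ell):X\to\PP^1\times\PP^1.$$
By (\ref{sumdiff}) its degree is $D_0\cdot D_\ell=N$, and $A_{j,i}\cdot D_\ell=N/p_j$ for $i\le p_j$. So the only curves contracted by $\Psi$ are the $B_j$. If $X'$ is the normal surface obtained by collapsing each $B_j$ to a point $x_j$, then $\Psi$ is a finite map on $X'$. It takes $C$ isomorphically to the diagonal.

\begin{prp}\label{local}
The map $\Psi$ is unramified at a general point of $C$, and has local degree $p_j$ at $x_j$.
\end{prp}
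\begin{prf}
At a general point of $C$ each $v_n-v_{n-1}$ is a local equation for $C$. By (\ref{rec}), the ratio $(v_{n+1}-v_n)/(v_n-v_{n-1})$ equals $c_{n+1}/c_n$ on $C$. Thus $(v_\ell-v_0)/(v_1-v_0)$ equals $(c_1+\dots+c_\ell)/c_1$ on $C$, which is non-zero by (\ref{total}). This gives the first statement.

Writing out $\kappa^\ell$ by (\ref{cox}) expresses the longest element as a word of length $k\ell$. This is the number of positive roots, so the word is reduced. Its associated roots
$$\kappa^{n-1}(\alpha_0+\alpha_{j,1}+\dots+\alpha_{j,i})=A_{j,n+p_j}-A_{j,n+i}\qquad(1\le n\le\ell,\ 0\le i<p_j)$$
are therefore positive. It follows that $\lambda_{j,p_j+1}<\dots<\lambda_{j,p_j+\ell}$, and that these numbers all exceed $\lambda_{j,1},\dots,\lambda_{j,p_j}$. Since $\ell\ge p_j$, equation (\ref{period}) shows that the $(-1)$-curves in the fibres of $v_0$ and of $v_\ell$ meet $B_j$ in disjoint sets of $p_j$ points. So $(v_\ell-b_j)/(v_0-b_j)$ is a morphism near $B_j$, of degree $p_j$ on $B_j$. Thus, near $B_j$, the map $\Psi$ lifts to the blow-up of $(b_j,b_j)$ and covers the exceptional curve $p_j$ times. The lift is unramified at a general point of $B_j$, because $v_0-b_j$ vanishes there to first order.
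\end{prf}

\begin{thm}\label{galois}
For every parameter $a$, the conformal factor $\rho$ is algebraic over $\C(w,\bar w)$ of degree exactly $|\Gamma|/2$, and its Galois group is primitive. It can be expressed by radicals over $\C(w,\bar w)$ if and only if the type is $\tD_4$.
\end{thm}
\begin{prf}
Restriction to $S_0$ is injective on the function field $\C(X)$, and takes $v_0,v_\ell$ to $w,\bar w$. We show first that no field lies strictly between $\C(v_0,v_\ell)$ and $\C(X)$.

Suppose that $\Psi=\psi\circ\phi$, where $\phi:X'\to Y$ and $\psi:Y\to\PP^1\times\PP^1$ are finite, $Y$ is normal and $\deg\phi>1$. Put $y_j=\phi(x_j)$. Suppose $\phi$ had local degree one at $x_j$. It would be a local isomorphism there, so the curve $v_0=b_j$ in $Y$ would have $p_j\ge2$ branches at $y_j$. There would also be a second point $x\in\phi^{-1}(y_j)$, and by Proposition \ref{fibres} the curve $v_0=b_j$ in $X'$ is smooth at $x$. But $\phi$ is open, so this one branch would map onto all the branches at $y_j$, which is impossible. Now $p_1$ and $p_2$ are prime. So by Proposition \ref{local} the map $\psi$ has local degree one at $y_1$ and $y_2$, and $Y$ is smooth at these two points.

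Let $C_Y=\phi(C)$. Pushing forward the second relation in (\ref{sumdiff}) gives
$$NC_Y\sim(\deg\phi)\,\psi^*{\mathcal O}(1,1).$$
So $C_Y$ is $\Q$-Cartier, and its pull-back $F$ to $X$ is numerically equivalent to $(D_0+D_\ell)/\deg\psi$. Since $\Psi$ is unramified along $C$,
$$F=C+C'+g_1B_1+g_2B_2+g_3B_3,$$
where $C'$ is effective and contains no boundary curve. Each $g_j$ is positive because $y_j\in C_Y$, and $g_1,g_2$ are integers because $Y$ is smooth at $y_1,y_2$. Hence
$$\frac2{\deg\psi}=F\cdot C\ge-1+g_1+g_2+g_3>1,$$
and $\deg\psi=1$ as required.

Next, $\rho$ does not lie in $\C(v_0,v_\ell)$. If it did, (\ref{rho}) would make $\Omega$ the pull-back of a 2-form on $\PP^1\times\PP^1$, which would have a double pole on the diagonal. As $N>1$, some curve other than $C$ maps onto the diagonal, and $\Omega$ would have a pole along it. This is false. So $\rho$ generates $\C(X)$ over $\C(v_0,v_\ell)$. It has degree $N$, and its Galois group $\mathcal G$ acts primitively on the $N$ sheets of $\Psi$.

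A solvable primitive group is a group of affine transformations of a vector space over a prime field, with irreducible linear part. In particular its degree is a prime power, which excludes $N=12,24,60$. For $\tD_4$ we have $N=4$, so $\mathcal G$ is solvable.

Suppose finally that $\mathcal G$ is solvable in type $\tD_k$. Then $N=2p_3$ and the sheets form a vector space $(\Z/2)^s$. Each $A_{3,i}$ with $i\le p_3$ has $A_{3,i}\cdot D_\ell=2$. So, apart from its point on $B_3$, it meets the fibre $v_\ell=b_3$ once, transversally. The local monodromy group at $(b_3,b_3)$ therefore fixes $p_3$ sheets. It is transitive on the $p_3$ sheets through the normal point $x_3$. The fixed sheets form a hyperplane, in which we place the origin, and $\mathcal G$ contains all the transvections fixing that hyperplane.

Let $\mathcal L$ be the set of non-zero linear forms $f$ such that $\mathcal G$ contains all transvections fixing $\ker f$. It is non-empty and invariant under the stabilizer of the origin. If $f\ne f'$ lie in $\mathcal L$, a transvection fixing $\ker f$ takes $f'$ to $f+f'$. So $\mathcal L\cup\{0\}$ is a subspace, and by irreducibility it is the whole dual space. Thus $\mathcal G$ contains $SL(s,\Z/2)$. Solvability then forces $s=2$, that is $k=4$.
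\end{prf}

\section{Curvature}
The sum (\ref{total}) also controls the curvature. To see this we return to Kronheimer's description of $M$ as a hyperk\"ahler quotient of $V=(\C^2\otimes{\rm End}\,R)^\Gamma$, where $R=L^2(\Gamma)$. The group is $G=\prod_iU(n_i)/U(1)$, with one factor for each vertex of the extended Dynkin diagram.

The element $-1\in\Gamma$ splits $R$ into even and odd functions. Put $\varepsilon_i=1$ at the odd representations and $\varepsilon_i=-1$ at the even ones, so that adjacent vertices have opposite signs. Let $V'\subset V$ consist of the maps from the even part to the odd part. It is an $I$-complex subspace of dimension $|\Gamma|=\dim G+1$. A point $x\in V'$ assigns a matrix $x_e$ to each edge, oriented from even to odd. On $V'$ the moment maps $\mu_2,\mu_3$ vanish, and
\begin{equation}
\mu_1(x)_i=\frac12\Bigl(\sum_{e\ {\rm into}\ i}x_ex_e^*-\sum_{e\ {\rm out\ of}\ i}x_e^*x_e\Bigr),\qquad|x|^2=\sum_i\varepsilon_i\,{\rm tr}\,\mu_1(x)_i.\label{moment}
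\end{equation}
A central value $\zeta=(\zeta_i)$ satisfies $\sum n_i\zeta_i=0$, and so is a linear form on the root lattice. If it vanishes on no root, $G$ acts freely on the level set $(\zeta,0,0)$. The quotient is then the space $M$ whose parameter $a$ is the Weyl conjugate of $\zeta$ in the positive chamber \cite{Kr1},\cite{Kr2}. (The normalization comes from $[\omega_1]=\pm2\pi\sum\zeta_ic_1({\mathcal R}_i)$, where the Chern classes of the non-trivial tautological bundles ${\mathcal R}_i$ are dual to a basis of simple roots \cite{KN}.)

The particular form $\eta=(\varepsilon_in_i)$ is the {\it defect} in the theory of tame quivers. The roots on which it vanishes form a system of type $\tA_{p_1-1}+\tA_{p_2-1}+\tA_{p_3-1}$ \cite{DR}. Also $\eta$ is integral and takes the value $1$ on some root. So its dominant conjugate is the fundamental weight $\varpi$. Here we identify roots with linear forms by the invariant inner product in which roots have square length $2$.

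The proof below uses the fact that holomorphic sectional curvature increases under K\"ahler reduction, which goes back to Kobayashi \cite{Ko}; see also \cite{Bi}.

\begin{thm}\label{curv}
The Gaussian curvature of the central sphere satisfies
$$K\ge\frac2{c_1+\dots+c_\ell}>0$$
everywhere. For each type the constant $2$ is the best possible.
\end{thm}
\begin{prf}
We first realize $S_0$ as a K\"ahler quotient of $V'$. Let $P_\zeta=\mu_1^{-1}(\zeta)\cap V'$. By (\ref{moment}) the map $\mu_1$ is proper on $V'$, and it is a submersion wherever $G$ acts freely. So the condition $P_\zeta\ne\emptyset$ is open and closed in each Weyl chamber.

For $z\in\C^2$ let $x_z\in V'$ multiply even functions by the $\C^2$-valued function $\gamma\mapsto\gamma z$. Then $x_zx_z^*$ and $x_z^*x_z$, summed over the two components, are the scalar $|z|^2$ on the odd and even parts of $R$ respectively. Since the $i$th irreducible representation has dimension $n_i$, this means that $\mu_1(x_z)=|z|^2\eta/2$. For general $z$ the ratio of the two components of $\gamma z$ separates the points of $\Gamma/\pm1$. An element of the stabilizer of $x_z$ is then a $\Gamma$-invariant multiplication operator, and so a scalar. Hence $P_\zeta\ne\emptyset$ for all $\zeta$ near $\eta$, and therefore throughout some chamber. We realize $M$ by a value $\zeta$ in that chamber.

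The quotient $P_\zeta/G$ is a compact complex curve in $M$. It is fixed pointwise by the circle, because $G$ contains the unit scalars acting on $V'$. So it is $S_0$, and the induced metric is the quotient metric.

By (\ref{moment}), $P_\zeta$ lies on the sphere of radius $r$, where $r^2=\sum\varepsilon_in_i\zeta_i$. The vector $(\varepsilon_in_i)$ is an eigenvector of the extended Cartan matrix with eigenvalue $4$, so $r^2=4(\zeta,\eta)$. The inner product between two Weyl orbits is greatest on their dominant members. With (\ref{total}) this gives
\begin{equation}
r^2=4(\zeta,\eta)\le4a(\varpi)=2(c_1+\dots+c_\ell).\label{radius}
\end{equation}

Write $\mu_1(x)=q(x,x)$, where $q$ is real bilinear, symmetric and $I$-invariant. The second fundamental form $\beta$ of $P_\zeta\subset V'$ is determined by $d\mu_1(\beta(T,T'))=-2q(T,T')$. For a horizontal unit vector $T$ it follows that $\beta(IT,IT)=\beta(T,T)$ and $\beta(T,IT)=0$. By the Gauss equation, the plane spanned by $T$ and $IT$ has curvature $|\beta(T,T)|^2$ in $P_\zeta$. Since $I$ exchanges normal and vertical vectors, the vertical part of $\nabla_T(IT)$ is $I\beta(T,T)$. O'Neill's formula now gives
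$$K=4|\beta(T,T)|^2.$$
The radial component of $\beta(T,T)$ has length $1/r$. So $K\ge4/r^2$, and the bound follows from (\ref{radius}).

For sharpness, take a general $z$ with $|z|^2=2$, so that $x_z\in P_\eta$. If $z'$ is Hermitian orthogonal to $z$, then $T=x_{z'}$ is horizontal at $x_z$. Moreover $q(T,T)$ is a multiple of $q(x_z,x_z)$. So $\beta(T,T)$ is radial, and $K=4/r^2=1/(\eta,\eta)$ at this point. Near $x_z$ the quotient depends smoothly on $\zeta$. As $\zeta\to\eta$ within the chamber we have $a(\varpi)\to(\eta,\eta)$, and so $(c_1+\dots+c_\ell)\min K\to2$.
\end{prf}

\begin{rmk}
By the solution of Weyl's problem \cite{N}, every central sphere of type $\tD_k$ or $\tE_k$ is therefore isometric to a smooth closed strictly convex surface in Euclidean 3-space.
\end{rmk}

\end{document}
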